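\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
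\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{Exact Conditions for Size One and Power Zero of\\ Heteroskedasticity and Autocorrelation Robust Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heteroskedasticity and autocorrelation robust tests in Gaussian linear regression are known to have size one or infimal power zero under generic conditions on the design matrix. We give necessary and sufficient conditions for each of these failures, for every design on which the test statistic is not identically zero and for any number $q$ of restrictions. For an arbitrary covariance model, size can be controlled if and only if the true variance of the tested contrasts is bounded by a multiple of the expected variance estimate. Otherwise size is one at every critical value. For stationary disturbances this criterion reduces to finitely many rank conditions. For heteroskedastic disturbances it reduces to a leverage condition that was previously known to be sufficient only for $q=1$. We also find the exact thresholds for the critical value at which size drops below one and at which infimal power drops to zero, under AR(1), arbitrary stationary, and heteroskedastic disturbances. If either failure occurs under stationarity, it already occurs under autoregressions of order $2q$.

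\medskip
AMS Mathematics Subject Classification 2020: 62F03, 62J05, 62F35, 62M10

Keywords: Size control, power deficiency, autocorrelation, heteroskedasticity, HAC, relative bias, leverage
\end{abstract}

\section{Introduction}

Restrictions on regression coefficients are routinely tested by Wald statistics whose covariance estimator allows for autocorrelation (\citet{NW87}, \citet{A91}, \citet{KV05}) or for heteroskedasticity (\citet{E67}, \citet{W80}). The usual justification is asymptotic and holds the distribution of the disturbances fixed. It therefore does not describe size and worst-case power, which are extremes over all distributions in the model.

A finite-sample theory was developed by \citet{PP16}. Their main result on autocorrelation robust tests, Theorem 3.3, assumes that the model contains all stationary Gaussian AR(1) processes and examines the test at the constant vector and at the alternating vector. If the covariance estimator is nonsingular at one of these vectors, then size is one when the critical value is below the value of the statistic there, and infimal power is zero when it is above. If the covariance estimator vanishes there while the estimated contrast does not, size is always one. These conditions are sufficient only. In particular, they do not address covariance estimates of intermediate rank.

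Later work has concentrated on whether size can be controlled by a large enough critical value. \citet{PP18} gave sufficient conditions for general covariance models, including the model of all stationary processes, together with lower bounds for such critical values. \citet{PP19} gave necessary conditions and further results on power. The two sets of conditions agree if the covariance estimator is singular only on the span of the regressors, but not in general. Some additional cases can be handled by extra invariance properties of the statistic or, for a single restriction, by Appendix A of \citet{PP19}. For heteroskedasticity, \citet{PP25} obtained a sufficient condition and a weaker necessary one. In their Remark 5.8 they conjectured that the latter is not always sufficient. \citet{PP26} disproved this conjecture for a single restriction.

The present paper closes these gaps. In Section \ref{sec:auto} we first turn Theorem 3.3 of \citet{PP16} into an equivalence for the AR(1) model, valid for every critical value (Theorem \ref{thm:ar1}). We then give a necessary and sufficient condition for size control in any stationary model that contains the AR(2) processes (Theorem \ref{thm:control}). For the model of all stationary processes we go on to find the exact thresholds for size one and for power zero (Theorem \ref{thm:thresholds}). Section \ref{sec:het} answers the same questions under heteroskedasticity and disproves the conjecture just mentioned for every number of restrictions. No genericity assumption is made.

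Several ideas used here come from the literature. The study of singular limits of the covariance model is taken from \citet{PP16}, and the r\^{o}le of harmonics with polynomial amplitudes was recognized in \citet{PP18}. The downward bias of robust covariance estimators and its connection with leverage were analyzed by \citet{CJ87}. \citet{H25} shows that a jackknife variance estimator is never downward biased and that, under normality, the coverage of the associated confidence interval is bounded by means of the Cauchy distribution. Our Theorem \ref{thm:bias} is in the same spirit. It covers several restrictions and any covariance model, and it includes a converse.

The results rest on three general principles, given in Section \ref{sec:general}. The first bounds the null rejection probability from both sides in terms of the relative bias of the covariance estimator. The second computes the limit of the statistic when the data split into components of different orders of magnitude. The third is a criterion for rejection regions defined by a polynomial inequality, and it also covers other quadratic covariance estimators. Proofs are in the appendices.

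\section{The Testing Problem and the Test Statistics}\label{sec:frame}

Let $\mathbf{Y}=X\beta+\bU$, where $X$ is a nonstochastic $n\times k$ matrix of rank $k$, $1\le k<n$, and $\bU\sim N(0,\sigma^2\Sigma)$. Here $0<\sigma^2<\infty$, and $\Sigma$ belongs to the \emph{covariance model} $\fC$, a nonempty set of symmetric positive definite matrices. We test $R\beta=r$ against $R\beta\ne r$, where $R$ is $q\times k$ of rank $q\ge1$. Put $\fM=\spn(X)$, $\fM_0=\{X\beta:R\beta=r\}$ and $\fM_1=\fM\setminus\fM_0$. The Gaussian measure with mean $\mu$ and possibly singular covariance matrix $\Phi$ is denoted by $P_{\mu,\Phi}$.

Define
\[
A=(a_1,\dots,a_n)=R(X'X)^{-1}X',\qquad M=I_n-X(X'X)^{-1}X'.
\]
Thus $Ay$ is the least squares estimate of $R\beta$, $My$ is the residual vector, and $1-M_{tt}$ is the leverage of observation $t$. Given an $n\times n$ weight matrix $\cW$, set
\[
B(y)=A\diag(My),\qquad \hat\Omega(y)=B(y)\cW B(y)',\qquad \sB=\{y:\rank B(y)<q\}.
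\]
The test statistic is
\[
T(y)=(Ay-r)'\hat\Omega^{-1}(y)(Ay-r)\quad\text{for }y\notin\sB,\qquad T(y)=0\quad\text{for }y\in\sB,
\]
and the test rejects if $T\ge C$. Critical values always satisfy $0<C<\infty$. Except in Subsection \ref{sec:poly} we maintain two assumptions.

\begin{assumption}\label{as:W}
The matrix $\cW$ is nonrandom, symmetric and positive definite.
\end{assumption}

\begin{assumption}\label{as:X}
The vectors $a_t$ with $M_{tt}>0$ span $\R^q$.
\end{assumption}

Toeplitz matrices $\cW$ give the autocorrelation robust statistics, for example those with Bartlett, Parzen or Quadratic Spectral weights. Diagonal matrices give the heteroskedasticity robust statistics HC0--HC4. Assumption \ref{as:X} is Assumption 3 of \citet{PP16}. If it fails, then $T\equiv0$. If it holds, then $\sB$ is a closed Lebesgue null set; see their Lemma 3.1.

The null rejection probability
\[
p(\Sigma,C)=P_{\mu_0,\sigma^2\Sigma}(T\ge C),\qquad \mu_0\in\fM_0,
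\]
depends on neither $\mu_0$ nor $\sigma^2$. The \emph{size} is $\sup_{\Sigma\in\fC}p(\Sigma,C)$. We call $T$ \emph{size controllable} if the size tends to zero as $C\to\infty$. The \emph{infimal power} is the infimum of $P_{\mu_1,\sigma^2\Sigma}(T\ge C)$ over $\mu_1\in\fM_1$, $\sigma^2$ and $\Sigma\in\fC$.

\begin{lemma}\label{lem:power}
For every $\mu_1\in\fM_1$,
\[
\tfrac12\inf_{\Sigma\in\fC}p(\Sigma,C)\le\inf_{0<\sigma^2<\infty}\inf_{\Sigma\in\fC}P_{\mu_1,\sigma^2\Sigma}(T\ge C)\le\inf_{\Sigma\in\fC}p(\Sigma,C).
\]
\end{lemma}

Hence the infimal power is zero if and only if $\inf_\Sigma p(\Sigma,C)=0$. In that case the infimum over the nuisance parameters is zero at every point of $\fM_1$.

We next extend the statistic to the set $\sB$. Let $\cA=\spn(A')$, a $q$-dimensional subspace of $\fM$. Write $\circ$ for the coordinatewise product and $\|x\|_\cW^2=x'\cW x$. With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, put
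\begin{equation}\label{eq:tau}
\tau(z)=\sup_{c\in\cA}\frac{(c'z)^2}{\|c\circ Mz\|_\cW^2}
=\begin{cases}(Az)'\hat\Omega^{+}(z)Az&\text{if }Az\in\spn B(z),\\ \infty&\text{otherwise,}\end{cases}
\end{equation}
where $^+$ denotes the Moore--Penrose inverse. The second equality follows on writing $c=A'v$, so that $c\circ Mz=B(z)'v$. Outside $\sB$ the function $\tau$ is smooth and equals $T(\mu_0+z)$. In particular, $p(\Sigma,C)=P_{0,\Sigma}(\tau\ge C)$.

\begin{definition}\label{def:list}
For an ordered list $z_1,\dots,z_N$ in $\R^n$, let $\cA_0=\cA$ and $\cA_l=\{c\in\cA_{l-1}:c\circ Mz_l=0\}$. The list is \emph{complete} if $\cA_N=\{0\}$. Its \emph{value} is
\begin{equation}\label{eq:list}
\tau(z_1,\dots,z_N)=\sup_{c_1\in\cA_0,\dots,c_N\in\cA_{N-1}}\frac{\big(\sum_l c_l'z_l\big)^2}{\big\|\sum_l c_l\circ Mz_l\big\|_\cW^2}.
\end{equation}
\end{definition}

Like (\ref{eq:tau}), this value can be computed by linear algebra. For a complete list it is the limit of $\tau(z_1+\varepsilon z_2+\dots+\varepsilon^{N-1}z_N)$ as $\varepsilon\to0$; see Proposition \ref{prop:scales}.

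\section{Size and Power in Regression Models with Autocorrelated Disturbances}\label{sec:auto}

Let $\fC_{AR(p)}$ be the set of $n\times n$ correlation matrices of stationary autoregressions of order at most $p$. Thus $\fC_{AR(1)}$ consists of the matrices $\Lambda(\rho)=(\rho^{|i-j|})_{i,j}$ with $|\rho|<1$. Let $\fC_{all}$ be the set of all positive definite Toeplitz correlation matrices. Put $e_+=(1,\dots,1)'$ and $e_-=(-1,1,\dots,(-1)^n)'$, and let $E(\omega)$ be the $n\times2$ matrix with $t$-th row $(\cos t\omega,\sin t\omega)$.

\subsection{Autoregressive disturbances of order one}

\begin{theorem}\label{thm:ar1}
Let $\fC=\fC_{AR(1)}$.
\begin{enumerate}
\item The size equals one if and only if, for some $e\in\{e_+,e_-\}$, either $C<\tau(e)$, or $C=\tau(e)$ and $\rank B(e)<q$.
\item The infimal power equals zero if and only if, for some $e\in\{e_+,e_-\}$, $\rank B(e)=q$ and $C>\tau(e)$.
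\item The statistic $T$ is size controllable if and only if $Ae_+\in\spn B(e_+)$ and $Ae_-\in\spn B(e_-)$.
\end{enumerate}
\end{theorem}

The ``if'' statements in Parts 1 and 2 carry over to every $\fC\supseteq\fC_{AR(1)}$. They contain the three parts of Theorem 3.3 of \citet{PP16}, in which $B(e)$ has rank $q$ or rank zero. The proof also identifies the limit of the null rejection probability as $\Lambda(\rho)\to ee'$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & C<\tau(e)&C=\tau(e)&C>\tau(e)\\ \hline
\rank B(e)=q&1&1/2&0\\
\rank B(e)<q&1&1&\text{a number in }(0,1)
\end{array}
\end{equation}

\subsection{Size control under general stationary disturbances}

For $\omega\in[0,\pi]$ and $0\le s<n$, let $\mathcal{E}_s(\omega)$ be the span of the vectors $(t^j\cos t\omega)_{t=1}^n$ and $(t^j\sin t\omega)_{t=1}^n$ with $0\le j\le s$. Let
\[
I_s(\omega)=\{t:(Mz)_t\ne0\text{ for some }z\in\mathcal{E}_s(\omega)\}.
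\]
The span of the empty set is understood to be $\{0\}$.

\begin{theorem}\label{thm:control}
Let $\fC_{AR(2)}\subseteq\fC\subseteq\fC_{all}$. Then $T$ is size controllable if and only if
\begin{equation}\label{eq:cond}
A\,\mathcal{E}_s(\omega)\subseteq\spn\{a_t:t\in I_s(\omega)\}\qquad\text{for all }\omega\in[0,\pi]\text{ and }0\le s<n.
\end{equation}
If (\ref{eq:cond}) holds, the size is $O(C^{-1/2})$ as $C\to\infty$. If it fails, the size is one for every $C$.
\end{theorem}

Condition (\ref{eq:cond}) does not involve the weights, and only finitely many frequencies need to be checked. Indeed, by Assumption \ref{as:X} its right-hand side is $\R^q$ unless $\exp(\iota\omega)$ is a zero of one of the nonzero polynomials $\zeta\mapsto\sum_jM_{tj}\zeta^j$. Here $\iota$ is the imaginary unit.

To compare with earlier results, let $\rho(\omega)$ be the least $s$ with $\mathcal{E}_s(\omega)\not\subseteq\{X\beta:R\beta=0\}$. The sufficient condition in Theorem 3.2 of \citet{PP18} is that $\mathcal{E}_{\rho(\omega)}(\omega)\not\subseteq\sB$ for all $\omega$. The corresponding necessary condition in Section 3 of \citet{PP19} has $\fM$ in place of $\sB$. Condition (\ref{eq:cond}) lies strictly between the two.

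\begin{example}\emph{(Two regimes)}
Split the sample into two consecutive regimes with at least three observations each. Let the mean be $\beta_1+\beta_2x_t$ in the first regime and $\beta_32^t$ in the second, and test $\beta_2=\beta_3=0$. We take $x_t=2^t$ or $x_t=t$. In the first regime $a_t$ is a multiple of $(1,0)'$ that vanishes for at most one $t$, while a nonzero residual vector has at least two nonzero entries. In the second regime $a_t$ is a nonzero multiple of $(0,1)'$, and $I_0(\omega)$ meets this regime for every $\omega$. Consequently $e_-\notin\sB$, $\rank B(e_+)=1$, and $\mathcal{E}_0(\omega)\not\subseteq\fM$ for all $\omega$. So for both choices of $x_t$ the earlier necessary condition holds and the earlier sufficient condition fails.

If $x_t=2^t$, the right-hand side of (\ref{eq:cond}) is $\R^2$ except at $(\omega,s)=(0,0)$. There it is spanned by $(0,1)'$ and contains $Ae_+$. Hence $T$ is size controllable over $\fC_{all}$.

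If $x_t=t$, condition (\ref{eq:cond}) fails at $(\omega,s)=(0,1)$. Hence the size over $\fC_{AR(2)}$ is always one, although $T$ is size controllable over $\fC_{AR(1)}$ by Theorem \ref{thm:ar1}.
\end{example}

\subsection{Exact thresholds for the critical value}

The worst cases under stationarity turn out to be sums of at most $q$ sinusoids, whose amplitudes have different orders of magnitude and whose frequencies may drift. For $s\ge0$ let
\[
h_s(\omega,\phi)=\big(t^s\cos(t\omega+\phi+s\pi/2)\big)_{t=1}^n,
\]
which is the $s$-th derivative of $h_0(\omega,\phi)$ with respect to $\omega$.

\begin{definition}\label{def:conf}
A \emph{configuration} $\cK$ of length $J\ge1$ consists of triples $(\omega_j,\nu_j,\theta_j)\in[0,\pi]\times\R\times(0,\infty)$, $1\le j\le J$, such that the $Jn$ numbers $\nu_j+s\theta_j$, $0\le s<n$, are distinct. Write $(j,s)\prec(j',s')$ if $\nu_j+s\theta_j<\nu_{j'}+s'\theta_{j'}$. For $\phi\in[0,2\pi)^J$, let $\tau_\cK(\phi)$ be the value (\ref{eq:list}) of the list of the vectors $h_s(\omega_j,\phi_j)$, arranged in the order $\prec$.
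\end{definition}

By Lemma \ref{lem:conf}, for almost every $\phi$,
\[
\tau_\cK(\phi)=\lim_{\varepsilon\downarrow0}T\Big(\mu_0+\sum_{j=1}^J\varepsilon^{\nu_j}h_0(\omega_j+\varepsilon^{\theta_j},\phi_j)\Big).
\]
The numbers $\nu_j$ and $\theta_j$ enter only through the order $\prec$, for which there are finitely many possibilities. With $\cK$ ranging over the configurations of length at most $q$, define the following elements of $[0,\infty]$:
\[
C_{size}=\sup_\cK\essinf_\phi\tau_\cK(\phi),\qquad C_{pow}=\inf_\cK\esssup_\phi\tau_\cK(\phi).
\]

\begin{theorem}\label{thm:thresholds}
Let $\fC_{AR(2q)}\subseteq\fC\subseteq\fC_{all}$.
\begin{enumerate}
\item The size equals one if $C<C_{size}$ and is less than one if $C>C_{size}$.
\item The infimal power equals zero if $C>C_{pow}$ and is positive if $C<C_{pow}$.
\item For every $C$, including the thresholds, the size over $\fC$ is one if and only if the size over $\fC_{AR(2q)}$ is one. The same equivalence holds for infimal power zero.
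\end{enumerate}
\end{theorem}

The theorem covers the usual nonparametric spectral models, since these contain all stationary autoregressions. A single frequency is often enough. Let $s(\omega)$ be the least $s$ such that $z\mapsto(Az,B(z))$ does not vanish identically on $\mathcal{E}_s(\omega)$. It exists because $\mathcal{E}_{n-1}(\omega)=\R^n$.

\begin{corollary}\label{cor:one}
Let $\fC_{AR(2)}\subseteq\fC\subseteq\fC_{all}$.
\begin{enumerate}
\item Suppose that $q=1$, or that $\mathcal{E}_{s(\omega)}(\omega)\not\subseteq\sB$ for all $\omega$. Then Parts 1 and 2 of Theorem \ref{thm:thresholds} hold for $\fC$, and
\[
C_{size}=\sup_{\omega\in[0,\pi]}\essinf_\phi\tau\big(h_{s(\omega)}(\omega,\phi)\big),\qquad
C_{pow}=\inf_{\omega\in[0,\pi]}\esssup_\phi\tau\big(h_{s(\omega)}(\omega,\phi)\big).
\]
\item Suppose that $q=1$. Write $\hat\Omega(y)=y'Qy$ with $Q$ symmetric, and define the $2\times2$ matrix $H_C(\omega)=E(\omega)'(A'A-CQ)E(\omega)$. For every $C$, the size is one if and only if $H_C\not\equiv0$ and, for some $\omega\in[0,\pi]$ and some choice of sign, the first nonzero Taylor coefficient of $\delta\mapsto H_C(\omega\pm\delta)$ at $\delta=0$ is nonnegative definite. The infimal power is zero if and only if the same condition holds for $-H_C$.
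\end{enumerate}
\end{corollary}

Part 1 applies in particular under the sufficient condition of \citet{PP18} recalled above. If no $\mathcal{E}_0(\omega)$ lies in $\sB$, it shows that the ranges of critical values in Parts 1 and 2 of Theorem 3.12 of \citet{PP16} cannot be enlarged, except possibly by an endpoint. For $q\ge2$, the behavior exactly at $C_{size}$ and $C_{pow}$ is characterized by Part 2 of Theorem \ref{thm:poly}. That criterion is less explicit than the one just given for $q=1$.

\section{Size and Power in Regression Models with Heteroskedastic Disturbances}\label{sec:het}

Let $\fC_{Het}$ be the set of positive definite diagonal matrices of trace one, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For a permutation $\pi$ of $\{1,\dots,n\}$ put $\tau_\pi=\tau(e_{\pi(1)},\dots,e_{\pi(n)})$. We also need the homogeneous polynomial
\begin{equation}\label{eq:F}
F_C(u)=(Au)'\adj(\hat\Omega(u))Au-C\det\hat\Omega(u)
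\end{equation}
of degree $2q$, where the adjugate of a $1\times1$ matrix is $1$. Call a term of $F_C$ \emph{extreme} if its exponent vector is a vertex of the convex hull of all exponent vectors occurring in $F_C$. Call it \emph{even} if all its exponents are even.

\begin{theorem}\label{thm:het}
Let $\fC=\fC_{Het}$ and $\cW=\diag(d_1,\dots,d_n)$.
\begin{enumerate}
\item The statistic $T$ is size controllable if and only if
\begin{equation}\label{eq:lev}
M_{ii}>0\quad\text{for every $i$ with }a_i\ne0.
\end{equation}
If (\ref{eq:lev}) fails, the size is one for every $C$. If it holds, the size is at most $4q^{3/2}(\kappa_0/C)^{1/2}$, where $\kappa_0=\max_{i:\,a_i\ne0}d_i^{-1}M_{ii}^{-2}$.
\item The size equals one if $C<\max_\pi\tau_\pi$ and is less than one if $C>\max_\pi\tau_\pi$. The infimal power equals zero if $C>\min_\pi\tau_\pi$ and is positive if $C<\min_\pi\tau_\pi$.
\item For every $C$, the size equals one if and only if $F_C$ has an even extreme term with positive coefficient. The infimal power equals zero if and only if $F_C$ has an even extreme term with negative coefficient.
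\end{enumerate}
\end{theorem}

Necessity of (\ref{eq:lev}) is due to \citet{PP25}, and sufficiency for $q=1$ to \citet{PP26}. Sufficiency for all $q$ disproves the conjecture in Remark 5.8 of \citet{PP25}. For the HC3 weights $d_i=M_{ii}^{-2}$ we have $\kappa_0=1$. The critical value $16q^3/\alpha^2$, although very conservative, then guarantees size at most $\alpha$ for all sample sizes and all designs satisfying (\ref{eq:lev}).

\begin{example}\emph{(Several group means)}
Let $X$ consist of the indicators of $q$ groups that partition the sample, each with at least two members. Take $R=I_q$ and the HC2 weights $d_i=1/M_{ii}$. If $c$ is the indicator of the group containing $i$, then $c'e_i=\|c\circ Me_i\|_\cW=1$. Only the first member of each group contributes to (\ref{eq:list}), so
\[
\tau_\pi=\sup_{\gamma\ne0}\frac{(\gamma_1+\dots+\gamma_q)^2}{\gamma_1^2+\dots+\gamma_q^2}=q
\]
for every $\pi$. For $C<q$ the test has size one and positive infimal power. For $C>q$ it has size less than one and infimal power zero. If $q\ge2$, no part of Theorem 4.2 of \citet{PP16} applies, because every $B(e_i)$ has rank one.
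\end{example}

\section{General Principles Behind the Exact Conditions}\label{sec:general}

\subsection{Size and the relative bias of the covariance estimator}

For $\bU\sim N(0,\Sigma)$ with $\Sigma$ positive definite, let
\[
\kappa(\Sigma)=\max_{v\ne0}\frac{v'A\Sigma A'v}{v'\,\E\hat\Omega(\bU)\,v},\qquad \kappa(\fC)=\sup_{\Sigma\in\fC}\kappa(\Sigma).
\]
Thus $\kappa(\fC)$ is the largest factor by which $\hat\Omega$ underestimates, on average, the variance of a tested contrast. Let $D$ be the diagonal part of $\cW$, and let $\chi$ be the ratio of the largest to the smallest eigenvalue of $D^{-1/2}\cW D^{-1/2}$. For diagonal weights $\chi=1$.

\begin{theorem}\label{thm:bias}
For every positive definite $\Sigma$ and every $C$,
\begin{equation}\label{eq:bounds}
1-\Big(\frac{2C}{\kappa(\Sigma)}\Big)^{1/2}\le p(\Sigma,C)\le4q^{3/2}\Big(\frac{\chi\,\kappa(\Sigma)}{C}\Big)^{1/2}.
\end{equation}
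For an arbitrary covariance model $\fC$ the following are therefore equivalent:
\begin{enumerate}
\item $T$ is size controllable.
\item The size is less than one for some $C$.
\item $\kappa(\fC)<\infty$.
\item There is a finite $K$ such that
\begin{equation}\label{eq:linear}
c'\Sigma c\le K\sum_{t=1}^nc_t^2(M\Sigma M)_{tt}\qquad\text{for all }c\in\cA\text{ and }\Sigma\in\fC.
\end{equation}
\end{enumerate}
\end{theorem}

Inequality (\ref{eq:linear}) is linear in $\Sigma$. Size controllability thus depends only on the closed convex cone generated by $\fC$, and can be checked on generators of that cone. This is how Theorem \ref{thm:control} is obtained.

\begin{remark}
(i) By (\ref{eq:bounds}), the infimum of the critical values that give size at most $\alpha\in(0,1)$ lies between $(1-\alpha)^2\kappa(\fC)/2$ and $16q^3\chi\kappa(\fC)/\alpha^2$.

(ii) The rate $C^{-1/2}$ cannot be improved in general. In the location model with $n=2$, spherical disturbances and HC2 weights, $T$ is the square of a Cauchy variable under the null.

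(iii) Statements 1, 2 and 4 remain equivalent for measurable data-dependent weight matrices whose eigenvalues stay in a fixed compact subset of $(0,\infty)$. The statistic then lies between two fixed positive multiples of the statistic with $\cW=I_n$.
\end{remark}

\subsection{Components of different orders of magnitude}

At points of $\sB$ the limit of the statistic can depend on the direction of approach. The next result shows that a complete list contains enough information to determine it.

\begin{proposition}\label{prop:scales}
Let $z_1,\dots,z_N$ be a complete list.
\begin{enumerate}
\item Its value is infinite if and only if $c'z_l\ne0$ for some $l$ and some $c\in\cA_l$. If the value is finite, deleting vectors $z_l$ with $\cA_l=\cA_{l-1}$ changes neither completeness nor the value.
\item Let $y=\sum_l\lambda_lz_l+y^*$ with nonzero real numbers $\lambda_l$, and put
\[
\Delta=\max\big\{|\lambda_2/\lambda_1|,\dots,|\lambda_N/\lambda_{N-1}|,\ \|y^*\|/|\lambda_N|\big\}.
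\]
Then $y\notin\sB$ whenever $\Delta$ is small enough, and $\tau(y)\to\tau(z_1,\dots,z_N)$ as $\Delta\to0$.
\end{enumerate}
\end{proposition}

\subsection{General quadratic covariance estimators}\label{sec:poly}

In this subsection $\hat\Omega(y)$ may be any symmetric $q\times q$ matrix whose entries are quadratic forms in $My$, provided it is nonnegative definite everywhere and nonsingular almost everywhere. This allows singular weight matrices, as in cluster robust and series estimators. The set $\sB$ is now the set where $\hat\Omega$ is singular, and $T$ and $F_C$ are defined as before. Lemma \ref{lem:power} holds with the same proof.

Fix a norm on each space of homogeneous polynomials of degree $2q$. For a set $\mathfrak{L}$ of $n\times m$ matrices, let $\mathcal{F}_C(\mathfrak{L})$ be the closure of the set of polynomials
\[
F_C(L\,\cdot)/\|F_C(L\,\cdot)\|,\qquad L\in\mathfrak{L},\quad F_C(L\,\cdot)\not\equiv0.
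\]
Let $\mathfrak{L}_J$ be the set of $n\times2J$ matrices $(w_1E(\omega_1),\dots,w_JE(\omega_J))$ with $w_j\ge0$ and $\omega_j\in\R$.

\begin{theorem}\label{thm:poly}
For every $C$ the following holds.
\begin{enumerate}
\item For any $\fC$, the size is one if and only if $\mathcal{F}_C(\{\Sigma^{1/2}:\Sigma\in\fC\})$ contains a nonnegative polynomial.
\item If $\fC_{AR(2q)}\subseteq\fC\subseteq\fC_{all}$, the size is one if and only if $\mathcal{F}_C(\mathfrak{L}_q)$ contains a nonnegative polynomial.
\item If $\fC=\fC_{Het}$, the size is one if and only if $F_C$ has an even extreme term with positive coefficient.
\end{enumerate}
With $-F_C$ in place of $F_C$, the same conditions characterize infimal power zero.
\end{theorem}

The link between nonnegativity and extreme terms behind Part 3 is classical; see \citet{R78}. The dichotomy in Theorem \ref{thm:bias} also extends, with higher moments in place of the relative bias.

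\begin{proposition}\label{prop:moments}
For $\bU\sim N(0,\Sigma)$ let
\[
\kappa^*(\Sigma)=\E\big[(A\bU)'\adj(\hat\Omega(\bU))A\bU\big]\big/\,\E\det\hat\Omega(\bU).
\]
If $\kappa^*$ is bounded on $\fC$, then $T$ is size controllable. Otherwise the size is one for every $C$.
\end{proposition}

\appendix

\section{Appendix: Proofs for Sections \ref{sec:frame} and \ref{sec:auto}}\label{app:auto}

This appendix and the next use Section \ref{sec:general} and Lemma \ref{lem:toep}. Of the results proved here, only Lemma \ref{lem:power} is used in the proofs of those statements.

\begin{proof}[Proof of Lemma \ref{lem:power}]
For $u\notin\sB$ the parallelogram identity gives $T(\mu_1+u)+T(\mu_1-u)\ge2T(\mu_0+u)$. So $T(\mu_0+u)\ge C$ forces rejection at $\mu_1+u$ or at $\mu_1-u$. Since $\bU$ and $-\bU$ have the same law, the first inequality follows. For the second we argue as in Theorem 5.7 of \citet{PP16}. The power at $(\mu_1,\sigma^2,\Sigma)$ equals $P_{\mu_0+(\mu_1-\mu_0)/\sigma,\Sigma}(T\ge C)$, which tends to $p(\Sigma,C)$ as $\sigma\to\infty$ by convergence in total variation.
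\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ar1}]
For $u\notin\sB$, the function $\tau$ takes every value in $[0,\infty)$ on $u+\fM$, and this set does not meet $\sB$. Hence $\{\tau>C\}$ and $\{\tau<C\}$ have interior points. The function $\rho\mapsto p(\Lambda(\rho),C)$ is therefore continuous on $(-1,1)$ with values in $(0,1)$. Parts 1 and 2 thus follow from (\ref{eq:table}) and Lemma \ref{lem:power}. Part 3 follows from Part 1, (\ref{eq:tau}) and Theorem \ref{thm:bias}. It remains to prove (\ref{eq:table}).

Let $\mathbf{g}_1,\dots,\mathbf{g}_n$ be independent standard normal variables, let $0<\rho<1$, and put $\eta=(1-\rho^2)^{1/2}$. The vector with coordinates $\rho^{t-1}\mathbf{g}_1+\eta\sum_{j=2}^t\rho^{t-j}\mathbf{g}_j$ has covariance matrix $\Lambda(\rho)$. Let $\bU_\rho$ be this vector multiplied by $\diag(e)$. Its covariance matrix is $\Lambda(\rho)$ if $e=e_+$ and $\Lambda(-\rho)$ if $e=e_-$. Since $(1-\rho^{t-1})/\eta\to0$ as $\rho\uparrow1$, we have
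\[
\bU_\rho=\mathbf{g}_1e+\eta\mathbf{Z}+o(\eta),\qquad
\mathbf{Z}=\diag(e)(0,\mathbf{g}_2,\mathbf{g}_2+\mathbf{g}_3,\dots,\mathbf{g}_2+\dots+\mathbf{g}_n)'.
\]
The vector $e$ and the support of $\mathbf{Z}$ together span $\R^n$. So if $M_{tt}>0$ and $(Me)_t=0$, then $(M\mathbf{Z})_t\ne0$ almost surely. By Assumption \ref{as:X} the list $(e,\mathbf{Z})$ is almost surely complete, and Proposition \ref{prop:scales} gives
\[
\tau(\bU_\rho)\to\tau(e,\mathbf{Z})\ge\tau(e)\quad\text{almost surely.}
\]
This proves the first column of (\ref{eq:table}). From now on let $\tau(e)<\infty$.

Suppose that $\rank B(e)=q$. Then $\cA_1=\{0\}$ and $\tau(e,\mathbf{Z})=\tau(e)$, which settles the case $C>\tau(e)$. Let $C=\tau(e)$, and let $\gamma$ be the gradient of $\tau$ at $e$. Scale invariance gives $\gamma'e=0$. The identity $\tau(e+x(I_n-M)e)=(1+x)^2C$, $x\in\R$, gives $\gamma\ne0$. Hence $\gamma'\mathbf{Z}$ is a nondegenerate centered normal variable. Since $(\tau(\bU_\rho)-C)/\eta\to\gamma'\mathbf{Z}/\mathbf{g}_1$ almost surely, the rejection probability tends to $1/2$.

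Suppose that $\rank B(e)<q$, so that $\cA_1\ne\{0\}$. Every $d\in\cA_1$ satisfies $d\circ Me=0$ and, as $\tau(e)<\infty$, also $d'e=0$. Thus $\tau(e,\mathbf{Z})=\tau(e,\mathbf{Z}+\mathbf{g}_1e)$, and $\mathbf{Z}+\mathbf{g}_1e$ has a positive density on $\R^n$. Write $z=u+x$ with $u\in\fM^\perp$ and $x\in\fM$. The list $(e,u)$ is complete for almost every $u$; fix such a $u$. The spaces
\[
\mathcal{H}_0=\{c\circ Me:c\in\cA\},\qquad\mathcal{H}_1=\{d\circ u:d\in\cA_1\}
\]
are supported on disjoint sets of coordinates, and $d\mapsto d\circ u$ is injective on $\cA_1$. Equip $\mathcal{H}=\mathcal{H}_0\oplus\mathcal{H}_1$ with the norm $\|\cdot\|_\cW$. By (\ref{eq:list}), $\tau(e,z)$ is the squared norm of the well-defined linear functional
\[
c\circ Me+d\circ u\mapsto c'e+d'x
\]
on $\mathcal{H}$. Its restriction to $\mathcal{H}_0$ does not depend on $x$ and has squared norm $\tau(e)$. Because $\cA_1\subseteq\fM$, every extension of this restriction to $\mathcal{H}$ arises from some $x\in\fM$. Let $L_u(x)$ be the restriction of the functional to the $\cW$-orthogonal complement of $\mathcal{H}_0$ in $\mathcal{H}$. Then
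\[
\tau(e,u+x)=\tau(e)+\|L_u(x)\|^2,
\]
and $L_u$ is an affine map from $\fM$ onto a space of dimension $\dim\cA_1\ge1$. By Fubini's theorem the law of $\tau(e,\mathbf{Z})$ has no atoms and has support $[\tau(e),\infty)$. This gives the second row of (\ref{eq:table}).
\end{proof}

In the remaining proofs we write $\mathsf{e}(\omega)=(\exp(\iota t\omega))_{t=1}^n$. Its derivatives $\mathsf{e}^{(s)}(\omega)=((\iota t)^s\exp(\iota t\omega))_{t=1}^n$, $0\le s<n$, form a basis of $\mathbb{C}^n$ by the Vandermonde determinant. The real and imaginary parts of the derivatives of order at most $s$ span $\mathcal{E}_s(\omega)$, and $h_s(\omega,\phi)=\operatorname{Re}(\exp(\iota\phi)\mathsf{e}^{(s)}(\omega))$.

\begin{proof}[Proof of Theorem \ref{thm:control}]
By Theorem \ref{thm:bias} it suffices to show that (\ref{eq:linear}) holds for some $K$ if and only if (\ref{eq:cond}) holds. By Lemma \ref{lem:toep}, inequality (\ref{eq:linear}) holds on $\fC$ if and only if it holds for all matrices $E(\omega)E(\omega)'$. With $m_t(\omega)=(M\mathsf{e}(\omega))_t$, this reads
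\begin{equation}\label{eq:freq}
|c'\mathsf{e}(\omega)|^2\le K\sum_tc_t^2|m_t(\omega)|^2\qquad\text{for all }c\in\cA\text{ and }\omega\in\R.
\end{equation}
Both sides are even and $2\pi$-periodic in $\omega$. Fix $\omega\in[0,\pi]$, and let $o_t\in\{0,\dots,n-1,\infty\}$ be the order of vanishing of $m_t$ at $\omega$. Then $I_s(\omega)=\{t:o_t\le s\}$, and $o_t<\infty$ if and only if $M_{tt}>0$. Taking orthogonal complements, (\ref{eq:cond}) at $(\omega,s)$ says that
\begin{equation}\label{eq:dual}
c\in\cA,\ c_t=0\text{ whenever }o_t\le s\quad\Longrightarrow\quad c'\mathsf{e}^{(j)}(\omega)=0\text{ for }0\le j\le s.
\end{equation}

Assume (\ref{eq:freq}), and let $c$ satisfy the premise of (\ref{eq:dual}). The right-hand side of (\ref{eq:freq}) at $\omega+\delta$ is $O(|\delta|^{2s+2})$. Hence $c'\mathsf{e}(\omega+\delta)=O(|\delta|^{s+1})$, which is the conclusion of (\ref{eq:dual}).

Conversely, assume (\ref{eq:dual}) for all $s$. A linear map that vanishes on the kernel of another factors through it. So there is a $K_1$ such that, for all $c\in\cA$ and $s<n$,
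\[
|c'\mathsf{e}^{(s)}(\omega)|\le K_1\max_{t:\,o_t\le s}|c_t|,\qquad\|c\|\le K_1\max_{t:\,o_t<\infty}|c_t|.
\]
Here an empty maximum is zero, and the second bound uses Assumption \ref{as:X}. Taylor's formula with remainder $O(\|c\||\delta|^n)$ now gives
\[
|c'\mathsf{e}(\omega+\delta)|\le K_2\max_{t:\,o_t<\infty}|c_t||\delta|^{o_t}\le K_3\max_t|c_t||m_t(\omega+\delta)|
\]
for all small $\delta\ne0$, with constants independent of $c$ and $\delta$. The case $\delta=0$ follows by continuity. Thus (\ref{eq:freq}) holds near each $\omega\in[0,\pi]$ with a local constant, and compactness completes the proof.
\end{proof}

\begin{lemma}\label{lem:conf}
Let $\cK$ be a configuration of any length $J$.
\begin{enumerate}
\item For almost every $\phi$ the following holds. Let $y=\sum_jx_jh_0(\omega_j+\delta_j,\phi_j)$ with $x_j>0$ and $\delta_j\ne0$, and put
\[
\Delta^*=\max_{(j,s)\prec(j',s')}\frac{x_{j'}|\delta_{j'}|^{s'}}{x_j|\delta_j|^s}.
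\]
Then $y\notin\sB$ whenever $\Delta^*$ is small enough, and $\tau(y)\to\tau_\cK(\phi)$ as $\Delta^*\to0$.
\item One can delete all but at most $q$ of the triples, together with their phases, without changing $\tau_\cK$ outside a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost every $\phi$, each $Mh_s(\omega_j,\phi_j)$ has the same support as $M\mathsf{e}^{(s)}(\omega_j)$. Consider only such $\phi$. The spaces $\cA_l$ of the list in Definition \ref{def:conf} then do not depend on $\phi$. For each fixed $j$, the supports for $0\le s<n$ cover $\{t:M_{tt}>0\}$. By Assumption \ref{as:X}, any sublist containing all $n$ vectors of one triple is therefore complete.

(1) Cut the list after the first pair of the form $(j_0,n-1)$. The shortened list is complete and has the same value, since the later $c_l$ in (\ref{eq:list}) must be zero. As $n\ge2$, we have $|\delta_j|\le\Delta^*$. Taylor's formula gives
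\[
y=\sum_j\sum_{s<n}\frac{x_j\delta_j^s}{s!}h_s(\omega_j,\phi_j)+O\Big(\sum_jx_j|\delta_j|^n\Big).
\]
The terms after $(j_0,n-1)$ are $O(\Delta^*x_{j_0}|\delta_{j_0}|^{n-1})$. So is the remainder, because no pair $(j,n-1)$ precedes $(j_0,n-1)$. Proposition \ref{prop:scales} thus applies with $\Delta=O(\Delta^*)$.

(2) Suppose that for some position $l$ in the list, occupied by the pair $(j,s)$, there is a $c\in\cA_l$ with $c'\mathsf{e}^{(s)}(\omega_j)\ne0$. Then $c'h_s(\omega_j,\phi_j)\ne0$ for almost every $\phi$, so $\tau_\cK=\infty$ almost everywhere by Part 1 of Proposition \ref{prop:scales}. Deleting vectors can only enlarge the space attached to $(j,s)$, so this stays true if only triple $j$ is kept. If there is no such $l$, the value is finite. In that case keep the triples that supply a vector at which $\cA_l\ne\cA_{l-1}$. There are at most $q$ of them, and the same part of the proposition applies.
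\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thresholds}]
Part 3 is immediate from Part 2 of Theorem \ref{thm:poly}. For Parts 1 and 2, let $\boldsymbol{\varrho}_j>0$ and $\boldsymbol{\phi}_j$, $j\ge1$, be independent, with $\boldsymbol{\varrho}_j^2$ chi-square with two degrees of freedom and $\boldsymbol{\phi}_j$ uniform on $[0,2\pi)$. Then $\boldsymbol{\varrho}_jh_0(\omega,\boldsymbol{\phi}_j)\sim N(0,E(\omega)E(\omega)')$.

\emph{Step 1: the negative statements.} If $C<C_{size}$, choose a configuration of length $J\le q$ with $\tau_\cK>C$ almost everywhere. Put
\[
\mathbf{V}_\varepsilon=\sum_{j=1}^J\varepsilon^{\nu_j}\boldsymbol{\varrho}_jh_0(\omega_j+\varepsilon^{\theta_j},\boldsymbol{\phi}_j),\qquad
\mathcal{O}=\{u\notin\sB:\tau(u)>C\}.
\]
By Lemma \ref{lem:conf}, $\Pr(\mathbf{V}_\varepsilon\in\mathcal{O})\to1$ as $\varepsilon\downarrow0$. The set $\mathcal{O}$ is an open cone, so Part 3 of Lemma \ref{lem:toep} shows that the size over $\fC_{AR(2J)}$ is one. If $C>C_{pow}$, the same argument with $\{u\notin\sB:\tau(u)<C\}$ gives $\inf_\Sigma p(\Sigma,C)=0$.

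\emph{Step 2: extracting a configuration.} Let $\Sigma_m$ be any sequence in $\fC_{all}$. By Lemma \ref{lem:toep}, $\Sigma_m$ is the covariance matrix of
\[
\bU_m=\sum_{j=1}^nw_{jm}\boldsymbol{\varrho}_jh_0(\omega_{jm},\boldsymbol{\phi}_j)
\]
for suitable $w_{jm}>0$ and $\omega_{jm}\in[0,\pi]$. Along a subsequence, $\omega_{jm}=\omega_j+\delta_{jm}$ with $\omega_j\in[0,\pi]$ and $\delta_{jm}\to0$. We may assume $\delta_{jm}\ne0$. Indeed, $\Sigma_m$ is nonsingular, so a small enough change of the frequencies alters the law of $\bU_m$ by at most $1/m$ in total variation.

Put $\ell_m(j,s)=w_{jm}|\delta_{jm}|^s$ for $0\le s<n$. Pass to a further subsequence along which all ratios of these numbers converge in $[0,\infty]$. Declare $(j,s)\prec(j',s')$ if $\ell_m(j',s')/\ell_m(j,s)$ tends to zero, or if it has a finite positive limit and $j<j'$. Distinct pairs with the same $j$ never give a finite positive limit, so this is a strict total order.

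For $0<\eta<1$, the event
\[
G_\eta=\{\eta^j\le\boldsymbol{\varrho}_j\le2\eta^j\text{ for }j=1,\dots,n\}
\]
has positive probability and is independent of $\boldsymbol{\phi}$. On $G_\eta$ we have $\boldsymbol{\varrho}_{j'}/\boldsymbol{\varrho}_j\le2\eta$ for $j<j'$. Form $\Delta^*$ as in Lemma \ref{lem:conf}, with $x_j=w_{jm}\boldsymbol{\varrho}_j$ and $\delta_j=\delta_{jm}$. There are a constant $K$, independent of $\eta$, and nonrandom numbers $m(\eta)$ such that
\begin{equation}\label{eq:sep}
\Delta^*\le K\eta\quad\text{on }G_\eta\text{ for all }m\ge m(\eta).
\end{equation}
Take one $\eta$ with $K\eta<1$ and one $m\ge m(\eta)$, and set $\nu_j=-\log(\eta^jw_{jm})$ and $\theta_j=-\log|\delta_{jm}|$. By (\ref{eq:sep}), the triples $(\omega_j,\nu_j,\theta_j)$ form a configuration $\cK$ whose order is $\prec$.

\emph{Step 3: the positive statements.} Let $O$ be an open subset of $[0,\infty]$ with $\Pr(\tau_\cK(\boldsymbol{\phi})\in O)>0$. By Lemma \ref{lem:conf} and (\ref{eq:sep}), for almost every $\phi$ with $\tau_\cK(\phi)\in O$ we have
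\begin{equation}\label{eq:condprob}
\liminf_{m\to\infty}\Pr\big(\tau(\bU_m)\in O\mid G_\eta,\ \boldsymbol{\phi}=\phi\big)=1
\end{equation}
for all sufficiently small $\eta$. Hence, for some $\eta\in\{1/2,1/3,\dots\}$, relation (\ref{eq:condprob}) holds on a set of $\phi$ of positive measure. Fatou's lemma gives $\liminf_m\Pr(\tau(\bU_m)\in O)>0$ along the subsequence.

If $C>C_{size}$, Part 2 of Lemma \ref{lem:conf} gives $\essinf\tau_\cK<C$, and we may take $O=[0,C)$. So no sequence in $\fC_{all}$ has $p(\Sigma_m,C)\to1$. If $C<C_{pow}$, we may likewise take $O=(C,\infty]$, and no sequence has $p(\Sigma_m,C)\to0$. Lemma \ref{lem:power} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
(1) In the list of a configuration, consider the first pair of the form $(j,s(\omega_j))$, and call its vector $z$. Both $A$ and $B(\cdot)$ vanish at all earlier vectors, so these play no r\^{o}le in (\ref{eq:list}).

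If $\mathcal{E}_{s(\omega_j)}(\omega_j)\not\subseteq\sB$, the $a_t$ with $t$ in the support of $M\mathsf{e}^{(s(\omega_j))}(\omega_j)$ span $\R^q$. Then $z\notin\sB$ for almost every $\phi$, and the later vectors play no r\^{o}le either. Otherwise $q=1$, and $B(\cdot)$ vanishes on $\mathcal{E}_{s(\omega_j)}(\omega_j)$ while $A$ does not. Then $\tau(z)=\infty$ for almost every $\phi$. In both cases $\tau_\cK(\phi)=\tau(z)$ almost everywhere. This proves the formulas and allows $J=1$ in Step 1 above.

(2) The function $H_C$ is real analytic and periodic. If $H_C\equiv0$, then $\mathcal{F}_C(\mathfrak{L}_1)$ is empty. Otherwise it consists of the normalized quadratic forms given by the first nonzero Taylor coefficients of $\delta\mapsto H_C(\omega\pm\delta)$, $\omega\in\R$. Since $E(-\omega)=E(\omega)\diag(1,-1)$, it is enough to consider $\omega\in[0,\pi]$. Now apply Part 2 of Theorem \ref{thm:poly}.
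\end{proof}

\section{Appendix: Proofs for Section \ref{sec:het}}

\begin{proof}[Proof of Theorem \ref{thm:het}]
(1) For diagonal $\Sigma$ we have $(M\Sigma M)_{ii}\ge M_{ii}^2\Sigma_{ii}$. Under (\ref{eq:lev}) this gives, in the Loewner order,
\[
A\Sigma A'=\sum_i\Sigma_{ii}a_ia_i'\le\kappa_0\sum_id_i(M\Sigma M)_{ii}a_ia_i'=\kappa_0\,\E\hat\Omega(\bU).
\]
Thus $\kappa(\fC_{Het})\le\kappa_0$. If (\ref{eq:lev}) fails at $i$, then $Me_i=0$. As $\Sigma\to e_ie_i'$ we get $A\Sigma A'\to a_ia_i'\ne0$ and $\E\hat\Omega(\bU)\to0$, so $\kappa(\fC_{Het})=\infty$. Now apply Theorem \ref{thm:bias}.

(2) Each list $e_{\pi(1)},\dots,e_{\pi(n)}$ is complete by Assumption \ref{as:X}. Let $\mathbf{g}_1,\dots,\mathbf{g}_n$ be independent standard normal variables. Proposition \ref{prop:scales} gives $\tau(\sum_l\varepsilon^l\mathbf{g}_le_{\pi(l)})\to\tau_\pi$ almost surely as $\varepsilon\downarrow0$. Together with Lemma \ref{lem:power}, this proves the claims of size one and of infimal power zero.

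Conversely, for any $\Sigma\in\fC_{Het}$ we can write $\bU=\sum_l\sigma_l\mathbf{g}_le_{\pi(l)}$ with some $\pi$ and $\sigma_1\ge\dots\ge\sigma_n>0$. The event that $|\mathbf{g}_{l+1}|\le\eta|\mathbf{g}_l|$ for all $l<n$ has a positive probability that does not depend on $\Sigma$, and on this event $\Delta\le\eta$. There are finitely many permutations. So if $C>\max_\pi\tau_\pi$, a single $\eta>0$ ensures $\tau(\bU)<C$ on this event for all $\Sigma$. If $C<\min_\pi\tau_\pi$, a single $\eta$ likewise ensures $\tau(\bU)>C$. This proves the remaining claims.

(3) This is Part 3 of Theorem \ref{thm:poly}.
\end{proof}

\section{Appendix: Proofs and Auxiliary Results for Section \ref{sec:general}}

\begin{lemma}\label{lem:gauss}
Let $\mathbf{z}$ be standard normal, and let $\boldsymbol{\xi}$ be a centered random vector that is jointly Gaussian with $\mathbf{z}$. Then $\Pr(|\mathbf{z}|\le\|\boldsymbol{\xi}\|)\le(2\,\E\|\boldsymbol{\xi}\|^2)^{1/2}$.
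\end{lemma}

\begin{proof}
Put $\theta=\E\|\boldsymbol{\xi}\|^2$; we may assume $\theta<1/2$. Write $\boldsymbol{\xi}=\gamma\mathbf{z}+\boldsymbol{\xi}_0$ with $\boldsymbol{\xi}_0$ independent of $\mathbf{z}$, and let $b=\|\gamma\|$. Then $\E\|\boldsymbol{\xi}_0\|^2=\theta-b^2$, so $b<1$. The event in question implies $(1-b)|\mathbf{z}|\le\|\boldsymbol{\xi}_0\|$. Since $\Pr(|\mathbf{z}|\le x)\le x$ for $x\ge0$, its probability is at most
\[
\frac{(\theta-b^2)^{1/2}}{1-b}\le\Big(\frac{\theta}{1-\theta}\Big)^{1/2}\le(2\theta)^{1/2}.
\]
The first inequality holds because $\theta(1-b)^2-(\theta-b^2)(1-\theta)=(\theta-b)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
For the lower bound, let $v$ attain $\kappa(\Sigma)$, scaled so that $c=A'v$ has $c'\Sigma c=1$. Then $\E\|c\circ M\bU\|_\cW^2=1/\kappa(\Sigma)$. By (\ref{eq:tau}), $\tau(\bU)<C$ implies $|c'\bU|\le C^{1/2}\|c\circ M\bU\|_\cW$. Lemma \ref{lem:gauss} bounds the probability of this event by $(2C/\kappa(\Sigma))^{1/2}$.

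For the upper bound, let $\lambda_-\le\lambda_+$ be the extreme eigenvalues of $D^{-1/2}\cW D^{-1/2}$, so that $\lambda_-D\le\cW\le\lambda_+D$. Let $t$ range over the indices with $M_{tt}>0$. Write $(M\bU)_t=s_t\mathbf{z}_t$ with $s_t>0$ and $\mathbf{z}_t$ standard normal; the $\mathbf{z}_t$ need not be independent. Put
\[
\Gamma=\sum_tD_{tt}s_t^2a_ta_t',\qquad b_t=D_{tt}^{1/2}s_t\Gamma^{-1/2}a_t,\qquad\boldsymbol{\xi}=\Gamma^{-1/2}A\bU.
\]
The matrix $\Gamma$ is positive definite by Assumption \ref{as:X}. We have $\sum_tb_tb_t'=I_q$, and hence $\sum_t\|b_t\|^2=q$. Also $A\Sigma A'\le\kappa(\Sigma)\E\hat\Omega(\bU)\le\kappa(\Sigma)\lambda_+\Gamma$, so $\E\|\boldsymbol{\xi}\|^2\le q\lambda_+\kappa(\Sigma)$. Define
\[
\boldsymbol{\eta}=\frac{2\|\boldsymbol{\xi}\|^2}{\lambda_-C},\qquad
\mathbf{s}=\sum_t\|b_t\|^2\,\mathbf{1}(\mathbf{z}_t^2\le\boldsymbol{\eta}).
\]
Then $\boldsymbol{\eta}>0$ almost surely, and
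\[
\Gamma^{-1/2}\hat\Omega(\bU)\Gamma^{-1/2}\ge\lambda_-\sum_t\mathbf{z}_t^2b_tb_t'
\ge\lambda_-\boldsymbol{\eta}\Big(I_q-\sum_{t:\,\mathbf{z}_t^2\le\boldsymbol{\eta}}b_tb_t'\Big)
\ge\lambda_-\boldsymbol{\eta}(1-\mathbf{s})I_q.
\]
On $\{\mathbf{s}<1/2\}$ it follows that $\tau(\bU)\le C/(2(1-\mathbf{s}))<C$. By Markov's inequality and Lemma \ref{lem:gauss},
\[
p(\Sigma,C)\le2\,\E\mathbf{s}\le2q(2\,\E\boldsymbol{\eta})^{1/2}\le4q^{3/2}(\chi\kappa(\Sigma)/C)^{1/2}.
\]

The equivalence of Statements 1--3 follows from (\ref{eq:bounds}). Statements 3 and 4 are equivalent because $\E\|c\circ M\bU\|_\cW^2$ lies between two fixed positive multiples of $\sum_tc_t^2(M\Sigma M)_{tt}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
Choose a complement $\mathcal{D}_l$ of $\cA_l$ in $\cA_{l-1}$. By completeness, $\cA=\mathcal{D}_1\oplus\dots\oplus\mathcal{D}_N$. For $d=(d_1,\dots,d_N)\in\prod_l\mathcal{D}_l$ put
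\[
\Psi(d)=\sum_ld_l\circ Mz_l,\qquad\psi(d)=\sum_ld_l'z_l.
\]
The map $\Psi$ is injective. To see this, let $l$ be the first index with $d_l\ne0$. Since $d_l\notin\cA_l$, some coordinate $t$ of $d_l\circ Mz_l$ is nonzero. Every $d_j$ with $j>l$ lies in $\cA_l$ and therefore vanishes at $t$. Hence $\Psi(d)_t\ne0$.

(1) If $c\in\cA_l$ and $c'z_l\ne0$, take $c_l=c$ and all other $c_j=0$ in (\ref{eq:list}). This gives the value $\infty$. If no such $l$ and $c$ exist, the $\cA_l$-component of $c_l$ contributes to neither the numerator nor the denominator of (\ref{eq:list}). Then
\begin{equation}\label{eq:reduced}
\tau(z_1,\dots,z_N)=\max_{\|d\|=1}\psi(d)^2/\|\Psi(d)\|_\cW^2<\infty.
\end{equation}
Deleting vectors with $\mathcal{D}_l=\{0\}$ leaves the spaces attached to the other vectors unchanged, and hence also this formula.

(2) Let $\Delta\le1$. The map $d\mapsto c(d)=\sum_ld_l/\lambda_l$ is a linear bijection onto $\cA$. Since $d_l\circ Mz_j=0$ for $j<l$,
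\[
c(d)\circ My=\Psi(d)+O(\Delta\|d\|),
\]
with a constant that does not depend on the $\lambda_l$ or on $y^*$. For small $\Delta$ the map $c\mapsto c\circ My$ is thus injective on $\cA$, which means $y\notin\sB$.

If the value is finite, then also $d_l'z_j=0$ for $j<l$, so $c(d)'y=\psi(d)+O(\Delta\|d\|)$. The ratio in (\ref{eq:tau}) at $c(d)$ then converges to the ratio in (\ref{eq:reduced}), uniformly on $\|d\|=1$, and the claim follows.

If the value is infinite, take the least $l$ for which some $c\in\cA_l$ has $c'z_l\ne0$. By minimality, $c'z_j=0$ for $j<l$. Hence $c'y/\lambda_l\to c'z_l\ne0$, whereas $c\circ My/\lambda_l\to0$. By (\ref{eq:tau}), $\tau(y)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The polynomial $F_C$ is not identically zero, since $F_C(Mu)<0$ for $u\notin\sB$. Therefore $p(\Sigma,C)=P_{0,\Sigma}(F_C>0)$ and $1-p(\Sigma,C)=P_{0,\Sigma}(-F_C>0)$. The arguments below apply to any nonzero homogeneous polynomial of degree $2q$, so the last sentence of the theorem follows from them and Lemma \ref{lem:power}.

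Let $\mathbf{G}$ be a standard normal vector, and put $\Pi(f)=\Pr(f(\mathbf{G})>0)$ for polynomials $f$ of norm one. Zero sets of nonzero polynomials are null sets. Hence $\Pi$ is continuous, and $\Pi(f)=1$ if and only if $f\ge0$ everywhere. Since $\mathcal{F}_C(\mathfrak{L})$ is compact,
\begin{equation}\label{eq:compact}
\sup_{L\in\mathfrak{L}}P_{0,LL'}(F_C>0)=1\quad\Longleftrightarrow\quad\mathcal{F}_C(\mathfrak{L})\text{ contains a nonnegative polynomial.}
\end{equation}

(1) This is (\ref{eq:compact}) for $\mathfrak{L}=\{\Sigma^{1/2}:\Sigma\in\fC\}$.

(2) Sufficiency follows from (\ref{eq:compact}) and Part 3 of Lemma \ref{lem:toep}. Conversely, let the size be one. By Part 1 of that lemma and (\ref{eq:compact}), $\mathcal{F}_C(\mathfrak{L}_n)$ contains a nonnegative polynomial $f(g_1,\dots,g_n)$ in blocks $g_j\in\R^2$. For $S\subseteq\{1,\dots,n\}$, let $f_S$ arise from $f$ by setting $g_j=0$ for $j\notin S$. Choose $S$ minimal with $f_S\not\equiv0$.

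Fix $j\in S$ and the values of all other blocks. As a function of $g_j$, the polynomial $f_S$ is nonnegative, and by minimality it vanishes at $g_j=0$. So it has neither a constant nor a linear term in $g_j$. Every monomial of $f_S$ thus has degree at least two in each block $j\in S$, which forces $|S|\le q$. Now take matrices in $\mathfrak{L}_n$ whose normalized polynomials converge to $f$, and set their weights $w_j$ with $j\notin S$ to zero. The resulting normalized polynomials converge to $f_S/\|f_S\|$. After relabeling the blocks, a positive multiple of $f_S$ therefore lies in $\mathcal{F}_C(\mathfrak{L}_q)$.

(3) Let $\mathfrak{L}$ be the group of positive definite diagonal matrices. By (\ref{eq:compact}), the size is one if and only if $\mathcal{F}=\mathcal{F}_C(\mathfrak{L})$ contains a nonnegative $f$. The set $\mathcal{F}$ is closed and is invariant under $f\mapsto f(L\,\cdot)/\|f(L\,\cdot)\|$ for $L\in\mathfrak{L}$. Take $L=\diag(\varepsilon^{\theta_1},\dots,\varepsilon^{\theta_n})$ with rationally independent $\theta_i$, and let $\varepsilon\downarrow0$. The limit is a single term. So $\mathcal{F}$ contains a nonnegative polynomial if and only if it contains an even monomial with positive coefficient.

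Any monomial in $\mathcal{F}$ is a positive multiple of a term of $F_C$. The term with exponent vector $\nu$ arises in this way if and only if there are $x_m\in\R^n$, the logarithms of the diagonals of matrices in $\mathfrak{L}$, such that $x_m'(\nu-\tilde\nu)\to\infty$ for every other exponent vector $\tilde\nu$ of $F_C$. This holds if and only if some linear function is uniquely maximized over the exponent vectors at $\nu$, that is, if and only if the term is extreme.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Let $\mathbf{G}\sim N(0,I_n)$. Since $\E|f(\mathbf{G})|$ is a norm, the nonnegative homogeneous polynomials $f$ of degree $2q$ with $\E f(\mathbf{G})=1$ form a compact set. If $f_m\to f$ in this set and $\varepsilon_m\downarrow0$, then
\[
\limsup_m\Pr(f_m(\mathbf{G})\le\varepsilon_m)\le\Pr(f(\mathbf{G})=0)=0.
\]
Hence $\psi(\varepsilon)=\sup_f\Pr(f(\mathbf{G})\le\varepsilon)$ tends to zero as $\varepsilon\downarrow0$. (A quantitative version is due to \citet{CW01}.) Under the null, $T/\kappa^*(\Sigma)$ is distributed as $f_1(\mathbf{G})/f_2(\mathbf{G})$ for two such polynomials. By the definition of $\psi$ and Markov's inequality, it lies in $[\varepsilon^2,\varepsilon^{-2}]$ with probability at least $1-2\varepsilon-2\psi(\varepsilon)$, uniformly in $\Sigma$. Both claims follow.
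\end{proof}

\section{Appendix: Properties of Toeplitz Covariance Matrices}

The following facts are known, and we include the short proof. For Part 2 compare \citet{DP84} and Lemma G.2 of \citet{PP16}.

\begin{lemma}\label{lem:toep}
\begin{enumerate}
\item Every $\Sigma\in\fC_{all}$ equals $\sum_{j=1}^nw_j^2E(\omega_j)E(\omega_j)'$ for some $w_j>0$ and $\omega_j\in[0,\pi]$.
\item Every matrix $\Phi=\sum_{j=1}^Jw_j^2E(\omega_j)E(\omega_j)'$ with $w_j\ge0$ and $\omega_j\in\R$ is a limit of positive multiples of elements of $\fC_{AR(2J)}$.
\item For such $\Phi$ and every open cone $\mathcal{O}\subseteq\R^n$, we have $\sup_{\Sigma\in\fC_{AR(2J)}}P_{0,\Sigma}(\mathcal{O})\ge P_{0,\Phi}(\mathcal{O})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $(i,j)$ entry of $E(\omega)E(\omega)'$ is $\cos((i-j)\omega)$. By the spectral representation, $\Sigma$ lies in the convex hull of these matrices, which form a compact subset of an affine space of dimension $n-1$. Carath\'{e}odory's theorem gives a representation with at most $n$ terms. Splitting terms if necessary gives exactly $n$ positive weights.

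(2) We may assume $\Phi\ne0$. Then $\Phi$ is generated by a symmetric spectral measure $m$ concentrated on at most $2J$ points of the unit circle. Add $\eta>0$ times the uniform distribution to $m$. By the Yule--Walker equations, some stationary autoregression of order at most $2J$ has a spectral measure $m_\eta$ with the same Fourier coefficients of orders $0,\dots,2J$ as this sum. Let $\psi$ be a polynomial of degree at most $2J$ whose zeros are exactly the atoms of $m$. Then $\int|\psi|^2\,dm_\eta=O(\eta)$. Every weak limit point of $m_\eta$ as $\eta\downarrow0$ is therefore concentrated on the atoms of $m$, and it shares with $m$ the Fourier coefficients of orders $0,\dots,2J$. By the Vandermonde determinant it equals $m$. Hence the covariance matrices converge to $\Phi$.

(3) This follows from Part 2, the Portmanteau theorem, and the invariance of $\mathcal{O}$ under multiplication by positive numbers.
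\end{proof}

\end{document}
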